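\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Csr}{\mathrm{C}^*_{\mathrm r}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\LKT}{\operatorname{LKT}}
\newcommand{\Gtemp}{\widehat{G}_{\mathrm{tempered}}}
\newcommand{\Gzero}{\widehat{G}_0}
\newcommand{\cone}[1]{\mathfrak{a}^*_{#1,+}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\trho}{\widetilde{\varrho}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
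\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}

\title{Stratified equivalence for the Mackey embedding:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Afgoustidis and Clare have shown that the Mackey embedding for a real reductive group is a stratified equivalence morphism, and that the Mackey bijection is a homeomorphism on each connected component of the tempered dual. We give a short proof of both theorems. The representation theory comes down to one comparison of infinitesimal characters. The topology comes down to a general fact, which answers a question of theirs: every spectrum-preserving morphism of C*-algebras induces a homeomorphism of primitive ideal spaces.
\end{abstract}

\section*{Introduction}

Let $G$ be a real reductive group, $K$ a maximal compact subgroup, and $G_0$ the associated Cartan motion group. Following ideas of Mackey \cite{Mac75} and Higson \cite{Hig08}, Afgoustidis \cite{Afg21} defined a bijection $\cM\colon\Gzero\to\Gtemp$ from the unitary dual of $G_0$ to the tempered dual of $G$. Clare, Higson and Rom\'an \cite{CHR} then found an embedding
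\[\alpha\colon \Cs(G_0)\longrightarrow\Csr(G)\]
from which $\cM$ can be recovered. The bijection is rarely a homeomorphism. Afgoustidis and Clare \cite{AC} explained how close it comes to being one, in terms borrowed from the theory of $p$-adic groups.

\paragraph*{Stratified equivalence.}
These terms are due to Baum--Nistor \cite{BN} and Aubert--Baum--Plymen--Solleveld \cite{ABPS}; we use the $\Cs$-algebraic version of \cite[\S2.2]{AC}. A morphism $f\colon\cA\to\cB$ of $\Cs$-algebras is \emph{spectrum-preserving} if, for each $Q\in\Prim(\cB)$, exactly one primitive ideal $f^*(Q)$ of $\cA$ contains $f^{-1}(Q)$, and if the map $f^*\colon\Prim(\cB)\to\Prim(\cA)$ is bijective. A \emph{filtration} is an increasing sequence of closed ideals that starts at $0$ and has dense union. Given filtrations $(\cA_n)$ and $(\cB_n)$, one calls $f$ a \emph{stratified equivalence morphism} if $f(\cA_n)\subset\cB_n$ for all $n$ and all the induced maps $\cA_n/\cA_{n-1}\to\cB_n/\cB_{n-1}$ are spectrum-preserving.

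Each of $\Cs(G_0)$ and $\Csr(G)$ has two filtrations defined by lowest $K$-types. One records their height, and the other records the set of lowest $K$-types itself (see Section~\ref{sec-filtrations}). The main results of \cite{AC} are the following.

\begin{theorema}
For both pairs of filtrations, $\alpha$ is a stratified equivalence morphism, and the bijection of spectra that it induces is $\cM^{-1}$.
\end{theorema}

\begin{theoremb}
For every $R\geq0$, the bijection $\cM$ restricts to a homeomorphism between the subsets of $\Gzero$ and $\Gtemp$ on which the lowest $K$-types have height $R$. In particular, the restriction of $\cM^{-1}$ to any connected component of $\Gtemp$ is a homeomorphism onto its image.
\end{theoremb}

In \cite{AC} the two theorems have separate proofs. Theorem~A is derived from a result on the position of the lowest $K$-types in $\pi\circ\alpha$, quoted from \cite[Proposition~4.1]{Afg21} and \cite[Lemma~7.4.2]{CHR}. For Theorem~B, continuity in one direction is the main theorem of \cite{AA}. The other direction is an analysis of convergent sequences, based on the descriptions of the two Fell topologies by Baggett \cite{Bag} and Delorme \cite{Del}.

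\paragraph*{The present proof.}
We obtain the quoted result on lowest $K$-types in a few lines from Vogan's classical theory (Lemma~\ref{lem-key}), and Theorem~A follows for both filtrations at once. Theorem~B then needs no description of either topology, because of the next statement.

\begin{theoremc}
If $f\colon\cA\to\cB$ is a spectrum-preserving morphism of arbitrary $\Cs$-algebras, then $f^*\colon\Prim(\cB)\to\Prim(\cA)$ is a homeomorphism.
\end{theoremc}

Baum and Nistor \cite{BN} proved this for algebras of finite type. Whether it holds for $\Cs$-algebras is left open at the beginning of \cite[\S3]{AC}. It turns out to follow from the fact that irreducible representations of a $\Cs$-subalgebra extend, much as the going-up theorem shows that integral morphisms are closed.

\paragraph*{Relation to earlier work.}
No result of \cite{AC} is used below, but the passage from Proposition~\ref{prop-triangular} to Theorem~A is the computation of \cite[\S2.4]{AC}, carried out once instead of twice. The statement of Proposition~\ref{prop-triangular} is due to Afgoustidis \cite{Afg21}, whose proof also rests on Vogan's theory; we claim only the shortcut. Clare, Higson and Rom\'an remark in \cite[\S7.4]{CHR} that the continuity of $\cM^{-1}$ can be deduced from the embedding. What Theorem~C adds is continuity in the opposite direction on each stratum. For a fixed set of lowest $K$-types, the homeomorphism goes back to \cite{Afg19}. Gaudillot-Estrada \cite{GE} has recently proved an analogue of Theorem~B for admissible duals, with the Jacobson topologies coming from Hecke algebras.

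\paragraph*{Organization of the paper.}
Section~\ref{sec-prelim} states the results that we quote. Section~\ref{sec-strat} proves Theorem~A, and Section~\ref{sec-top} proves Theorems~C and~B. The optional Section~\ref{sec-without} shows that our method also gives Theorem~B without the embedding.

\section{The two duals and the embedding}\label{sec-prelim}

Throughout, $G$ is the group of real points of a connected reductive algebraic group defined over $\mathbb R$. We write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the Cartan decomposition and set $G_0=K\ltimes\mathfrak p$. We fix an invariant symmetric form on $\mathfrak g$ for which $\mathfrak k$ is negative definite, $\mathfrak p$ is positive definite, and $\mathfrak k\perp\mathfrak p$. All lengths, for $G$ and for its subgroups, are measured with this form.

Fix a minimal parabolic subgroup, with simple restricted roots $S$. For $I\subset S$, let $P_I=M_IA_IN_I$ be the corresponding standard parabolic subgroup, and let $K_I=K\cap M_I$. Let $\cone I\subset\mathfrak a_I^*$ be the cone of dominant functionals that are orthogonal to the roots in $I$ and to no other simple root. We regard these as elements of $\mathfrak p^*$; their stabilizer in $K$ is $K_I$.

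\subsection{Tempiric representations}

The \emph{height} of a $K$-type with highest weight $\gamma$ is $\|\gamma+2\rho_K\|$, where $\rho_K$ is half the sum of the positive roots of $K$. Only finitely many $K$-types lie below a given height. The $K$-types of least height in a representation $\pi$ are its \emph{lowest $K$-types}, and they form the set $\LKT(\pi)$. An irreducible tempered representation is \emph{tempiric} if its infinitesimal character is real. Such a character is a Weyl group orbit in a Euclidean space, so it has a length.

\begin{theorem}[Vogan]\label{th-vogan}
Let $H$ be $G$ or one of the groups $M_I$.
\begin{enumerate}[\rm(a)]
\item A tempiric representation of $H$ has a unique lowest $(K\cap H)$-type, which has multiplicity one. Every $(K\cap H)$-type $\delta$ arises in this way from exactly one tempiric representation $\tau(\delta)$.
\item Let $c(\delta)$ be the length of the infinitesimal character of $\tau(\delta)$. If $\delta'\neq\delta$ occurs in $\tau(\delta)$, then $c(\delta')>c(\delta)$.
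\end{enumerate}
\end{theorem}

For (a) see \cite{Vog81} and \cite[Theorem~1.2]{Vog07}. Part (b) is the basic property of Vogan's \emph{lambda norm} on $K$-types, for which see \cite[\S\S5.4, 6.5, 6.6]{Vog81} and \cite{Vog79}. It is usually stated as follows. In a representation parabolically induced from a discrete series $\sigma$, every $K$-type has lambda norm at least the length of the infinitesimal character of $\sigma$, with equality exactly for the lowest $K$-types. The tempiric representations are the irreducible summands of these representations at continuous parameter $0$, and each summand contains exactly one of those lowest $K$-types. So $c$ is the lambda norm (some authors use its square), and (b) is the same inequality.

For a $K_I$-type $\mu$, put
\[\Theta(\mu)=\Ind_{P_I}^G\big(\tau(\mu)\otimes1\otimes1\big).\]
Parabolic induction preserves temperedness, finite length and the infinitesimal character \cite[Proposition~8.22 for the last]{Kna}. Hence
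\begin{equation}\label{eq-theta}
\text{$\Theta(\mu)$ is a finite direct sum of representations $\tau(\delta)$ of $G$ with $c(\delta)=c(\mu)$.}
\end{equation}

\subsection{The bijection and the embedding}

Let $\cP$ be the set of triples $x=(I,\mu,\nu)$ with $I\subset S$, $\mu\in\widehat{K}_I$ and $\nu\in\cone I$. To $x$ we attach three representations:
\begin{gather*}
\pi_x=\Ind_{P_I}^G\big(\tau(\mu)\otimes e^{i\nu}\otimes1\big),\\
\varrho_x=\Ind_{K_I\ltimes\mathfrak p}^{G_0}\big(\mu\otimes e^{i\nu}\big),\qquad
\trho_x=\Ind_{K_I\ltimes\mathfrak p}^{G_0}\big(\tau(\mu)|_{K_I}\otimes e^{i\nu}\big).
\end{gather*}
The map $x\mapsto\varrho_x$ is a bijection from $\cP$ onto $\Gzero$ \cite{Mac49}, and $x\mapsto\pi_x$ is a bijection from $\cP$ onto $\Gtemp$ (\cite{Afg21}, \cite[Theorem~2.4.2]{BHY}). The Mackey bijection is defined by $\cM(\varrho_x)=\pi_x$. We write $h(x)$ for the common height of the elements of $\LKT(\pi_x)$.

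The Mackey embedding of \cite{CHR} is a $\Cs$-morphism $\alpha\colon\Cs(G_0)\to\Csr(G)$ such that
\begin{equation}\label{eq-alpha}
\pi_x\circ\alpha\simeq\trho_x\qquad\text{for all }x\in\cP.
\end{equation}
In what follows, $\alpha$ may be any morphism with this property.

For the last sentence of Theorem~B only, we quote one more consequence of the work of Harish-Chandra and Vogan: the height of the lowest $K$-types is constant on each connected component of $\Gtemp$ \cite[\S\S2.2--2.3]{AA}.

\section{The stratified equivalence property}\label{sec-strat}

\subsection{The embedding is triangular}

\begin{lemma}\label{lem-key}
Let $\lambda\neq\mu$ be $K_I$-types, with $\lambda$ occurring in $\tau(\mu)$. Then no lowest $K$-type of $\Theta(\mu)$ occurs in $\Ind_{K_I}^K\lambda$.
\end{lemma}

\begin{proof}
Let $\delta\in\LKT(\Theta(\mu))$. A tempiric summand of $\Theta(\mu)$ that contains $\delta$ has $\delta$ as its lowest $K$-type, so it is $\tau(\delta)$. By \eqref{eq-theta} we get $c(\delta)=c(\mu)$.

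Suppose that $\delta$ occurs in $\Ind_{K_I}^K\lambda$. Then it occurs in $\Ind_{K_I}^K\tau(\lambda)=\Theta(\lambda)|_K$, hence in a summand $\tau(\delta')$ of $\Theta(\lambda)$. Using Theorem~\ref{th-vogan}(b) for $G$, then \eqref{eq-theta}, then Theorem~\ref{th-vogan}(b) for $M_I$, we find
\[c(\delta)\geq c(\delta')=c(\lambda)>c(\mu),\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop-triangular}
For every $x\in\cP$ we have $\LKT(\varrho_x)=\LKT(\pi_x)$, and $\trho_x$ is the direct sum of $\varrho_x$ and of representations $\varrho_y$ with $h(y)>h(x)$.
\end{proposition}

\begin{proof}
Let $x=(I,\mu,\nu)$. The representations $\pi_x$, $\trho_x$ and $\Theta(\mu)$ all restrict to $K$ as $\Ind_{K_I}^K\tau(\mu)$. Decomposing $\tau(\mu)$ under $K_I$ writes $\trho_x$ as the sum of $\varrho_x$ and of representations $\varrho_y$, where $y=(I,\lambda,\nu)$ and $\lambda\neq\mu$ occurs in $\tau(\mu)$. By the lemma, every $K$-type of such a $\varrho_y$ has height greater than $h(x)$. Therefore $\LKT(\varrho_x)=\LKT(\pi_x)$. This holds for every parameter, in particular for $y$, and so $h(y)>h(x)$.
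\end{proof}

\subsection{The two filtrations}\label{sec-filtrations}

Let $R_1<R_2<\cdots$ be the values of $h$. List the sets $\LKT(\pi_x)$ as $E_1,E_2,\dots$, by increasing height and, within a given height, by decreasing cardinality. In either of $\Cs(G_0)$ and $\Csr(G)$, the filtrations of \cite[\S2.3]{AC} are defined as follows.
\begin{enumerate}[(1)]
\item $\Upsilon_n$ is the common kernel of the irreducible representations whose lowest $K$-types have height greater than $R_n$.
\item $\cI_n=\cJ_1+\dots+\cJ_n$, where $\cJ_j$ is the common kernel of the irreducible representations that omit at least one element of $E_j$.
\end{enumerate}
Both start with $\Upsilon_0=\cI_0=0$. If the lists are finite, the filtrations are continued by the whole algebra.

Choose one of the two cases, and call the resulting filtrations $(\cA_n)$ for $\Cs(G_0)$ and $(\cB_n)$ for $\Csr(G)$. Define the \emph{rank} $r(x)\geq1$ by $h(x)=R_{r(x)}$ in case (1), and by $\LKT(\pi_x)=E_{r(x)}$ in case (2). We need only two properties. The first is clear:
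\begin{equation}\label{eq-monotone}
h(y)>h(x)\ \Longrightarrow\ r(y)>r(x).
\end{equation}
The second is that
\begin{equation}\label{eq-spectra}
\widehat{\cA}_n=\{\varrho_x: r(x)\leq n\}\qquad\text{and}\qquad\widehat{\cB}_n=\{\pi_x: r(x)\leq n\}.
\end{equation}

To check \eqref{eq-spectra}, recall that closed ideals correspond to open subsets of the spectrum \cite[\S3.2]{Dix}, and that $\varrho_x$ and $\pi_x$ have the same lowest $K$-types. The projection $p_\delta$ onto a $K$-type $\delta$ is a multiplier of either algebra. A representation contains $\delta$ exactly when it is nonzero on some element $p_\delta a$, so containing $\delta$ is an open condition. This settles case (1). It also shows that the spectrum of $\cI_n$ consists of the representations that contain all of $E_j$ for some $j\leq n$. Every representation of rank at most $n$ is of this kind. Conversely, if a representation of rank $m$ contains $E_j$, then either $E_m$ has smaller height than $E_j$, or the heights agree and $E_j\subset E_m$. In both cases $m\leq j$.

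\subsection{Proof of Theorem A}

Let $a\in\cA_n$ and $r(x)\geq n$. By \eqref{eq-alpha}, Proposition~\ref{prop-triangular} and \eqref{eq-monotone}, the representation $\pi_x\circ\alpha$ is the sum of $\varrho_x$ and of representations of rank greater than $n$. The latter vanish on $\cA_n$ by \eqref{eq-spectra}. Hence
\begin{equation}\label{eq-kernels}
\pi_x(\alpha(a))=0\iff\varrho_x(a)=0.
\end{equation}
When $r(x)>n$ the right-hand side holds, so $\alpha(\cA_n)\subset\cB_n$. When $r(x)=n$, \eqref{eq-kernels} says that the induced map $\alpha_n\colon\cA_n/\cA_{n-1}\to\cB_n/\cB_{n-1}$ satisfies
\[\alpha_n^{-1}(\ker\pi_x)=\ker\varrho_x.\]

Now $\pi_x$ and $\varrho_x$ have finite $K$-multiplicities. So $K$-finite test functions act in them with finite rank, and the whole $\Cs$-algebra acts by compact operators. An irreducible representation by compact operators is determined by its kernel, and that kernel is a maximal closed ideal \cite[4.1.10, 4.1.11]{Dix}. Thus $\ker\varrho_x$ is the only primitive ideal containing $\alpha_n^{-1}(\ker\pi_x)$, and $\ker\pi_x\mapsto\ker\varrho_x$ is a bijection between the primitive ideal spaces of the two subquotients. It is the restriction of $\cM^{-1}$.\qed

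\section{Topological consequences}\label{sec-top}

\subsection{Spectrum-preserving morphisms give homeomorphisms}

We use a textbook extension theorem \cite[Proposition~2.10.2]{Dix}: every irreducible representation of a $\Cs$-subalgebra is a subrepresentation of the restriction of some irreducible representation of the ambient algebra.

\begin{lemma}\label{lem-lying-over}
Let $f\colon\cA\to\cB$ be a morphism of $\Cs$-algebras, and let $F\subset\widehat{\cB}$ be a closed set with common kernel $\cJ$. An irreducible representation $\varrho$ of $\cA$ vanishes on $f^{-1}(\cJ)$ if and only if it is a subrepresentation of $\pi\circ f$ for some $\pi\in F$. In particular, these $\varrho$ form a closed subset of $\widehat{\cA}$.
\end{lemma}

\begin{proof}
The ``if'' part is clear. For the converse, apply the extension theorem to the inclusion $\cA/f^{-1}(\cJ)\hookrightarrow\cB/\cJ$. The spectrum of $\cB/\cJ$ is $F$, because $F$ is closed.
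\end{proof}

\begin{proof}[Proof of Theorem C]
A closed ideal is the intersection of the primitive ideals that contain it, so $f^*(Q)=f^{-1}(Q)$ for all $Q\in\Prim(\cB)$. Hence $f^*(Q)$ contains a given ideal $\cI$ of $\cA$ exactly when $Q\supset f(\cI)$. This is a closed condition on $Q$, so $f^*$ is continuous.

Let $F\subset\Prim(\cB)$ be closed, and let $\cJ$ be the intersection of its elements. Every element of $f^*(F)$ contains $f^{-1}(\cJ)$. Conversely, by the lemma, a primitive ideal that contains $f^{-1}(\cJ)$ contains $f^{-1}(Q)$ for some $Q\in F$, and then equals $f^*(Q)$ by uniqueness. So $f^*(F)$ is closed. A continuous closed bijection is a homeomorphism.
\end{proof}

\subsection{Proof of Theorem B}

We may assume that $R=R_n$, since otherwise both subsets are empty. The two subsets, with their relative topologies, are then the spectra of $\Upsilon_n/\Upsilon_{n-1}$ for $G_0$ and for $G$ \cite[\S3.2]{Dix}. By Theorem~A the map $\alpha_n$ is spectrum-preserving and induces $\cM^{-1}$ between them. By Theorem~C this is a homeomorphism. The last assertion follows because the height is constant on each connected component of $\Gtemp$.\qed

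\subsection{A variant that avoids the embedding}\label{sec-without}

The proof of Theorem~B in \cite{AC} does not involve $\alpha$, whose construction is substantial. Ours can be freed from it too, by applying Lemma~\ref{lem-lying-over} to the two Fourier transforms instead. Identify both duals with $\cP$. We must show that they induce the same topology on $\cP_R=\{x:h(x)=R\}$.

The set $\cP_R$ is a union of cones $\{(I,\mu)\}\times\cone I$. There are finitely many of them, because $\mu$ must occur in a $K$-type of height $R$, by Proposition~\ref{prop-triangular} and Frobenius reciprocity. Let $X\supset\cP_R$ be the topological disjoint union of the closures of these cones. For $\xi=(I,\mu,\nu)\in X$, define $\pi_\xi$ and $\trho_\xi$ by the same formulas as before. In the compact picture they act on a Hilbert space $H_{I,\mu}$ that is independent of $\nu$. The Riemann--Lebesgue lemma, applied to $K$-finite test functions, shows that the families $(\pi_\xi)$ and $(\trho_\xi)$ define morphisms from $\Csr(G)$ and $\Cs(G_0)$ to
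\[\bigoplus_{(I,\mu)}\mathcal C_0\big(\overline{\cone I},\,\mathfrak K(H_{I,\mu})\big),\]
where $\mathfrak K$ denotes the compact operators. The spectrum of this algebra is $X$.

Let $\xi=(I,\mu,\nu)\in X$, so that $\nu\in\cone J$ for some $J\supset I$. As in \eqref{eq-theta}, we may write $\Ind_{P_I\cap M_J}^{M_J}(\tau(\mu)\otimes1\otimes1)=\bigoplus_j\tau(\mu_j)$. Set $x_j=(J,\mu_j,\nu)$. Induction in stages gives
\[\pi_\xi\simeq\bigoplus_j\pi_{x_j}\qquad\text{and}\qquad\trho_\xi\simeq\bigoplus_j\trho_{x_j}.\]
All $K$-types here have height at least $R$, so $h(x_j)\geq R$. Put $T(\xi)=\{x_j:h(x_j)=R\}$. By Proposition~\ref{prop-triangular}, the irreducible summands of both $\pi_\xi$ and $\trho_\xi$ are those with parameter in $T(\xi)$, together with others for which $h>R$. Note that $T(x)=\{x\}$ for $x\in\cP_R$.

For $Z\subset\cP_R$, let $\overline Z$ be its closure in $X$. We claim that, in either Fell topology,
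\[Z\text{ is closed in }\cP_R\iff T(\xi)\subset Z\text{ for all }\xi\in\overline Z.\]
The right-hand side is the same for both groups, so the claim proves the theorem. Let $\Phi$ be the morphism just defined for the group in question.

Suppose that $Z$ is closed in $\cP_R$. The sets $\{h\geq R\}$ and $\{h>R\}$ are closed in the dual by \eqref{eq-spectra}, so $Z\cup\{h>R\}$ is closed too. Let $\cJ$ be its common kernel. The common zeros of $\Phi(\cJ)$ form a closed subset of $X$, namely $\{\xi:T(\xi)\subset Z\}$. This subset contains $Z$, hence $\overline Z$.

Conversely, Lemma~\ref{lem-lying-over} applied to $\Phi$ and $\overline Z$ gives a closed subset of the dual whose intersection with $\cP_R$ is $\bigcup_{\xi\in\overline Z}T(\xi)$. If the right-hand side of the claim holds, this union is $Z$.\qed

\end{document}
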